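\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{remark}{\bf Remark}
\def\adv{\mathrm{adv}}
\def\ep{\epsilon}
\def\E{\mathbb{E}}
\def\bA{\bar{A}}
\def\bB{\bar{B}}
\def\bS{\bar{S}}
\def\bT{\bar{T}}
\def\mc{{\mathcal C}}
\def\mh{{\mathcal H}}
\def\mj{{\mathcal J}}
\def\mk{{\mathcal K}}
\def\tr{^{\mathsf T}}

\begin{document}
\title{Weak Oblivious Transfer Amplification:\\ Where the Bound $p+q+2\ep<1$ Is Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(p,q,\ep)$-weak oblivious transfer (OT) leaks the receiver's choice with advantage $p$, leaks the sender's other bit with advantage $q$, and errs with probability $\ep$. Damg{\aa}rd, Kilian and Salvail showed in 1999 that it cannot be amplified to OT when $p+q+2\ep\ge1$. We settle whether this bound is tight for passive adversaries: it is tight when $pq\ep=0$, and at no other point. Using the output statistics of two dual random binnings, we also prove a new inner bound, which contains the region $p+q+\sqrt{7\ep}<1$. Linear protocols cannot avoid the square root.
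\end{abstract}

\section{Introduction}
Gohari, Yassaee and Aref \cite{SCS} used the output statistics of random binning (OSRB) \cite{OSRB} to let two terminals simulate a channel while their public discussion hides a given variable from an eavesdropper. Here we apply this idea to a problem in which each terminal is the eavesdropper of the other. In oblivious transfer, Alice has two bits and Bob obtains one of them. Alice must not learn which one, and Bob must not learn the other. OT suffices for all secure two-party computation \cite{Kilian}. Constructions from imperfect resources usually first give a \emph{weak} OT, with leakages $p,q$ and error probability $\ep$, which then has to be amplified \cite{DKS,DFMS,Wul}.

It was shown in \cite{DKS} that amplification is impossible if $p+q+2\ep\ge1$, and that this is tight for $\ep=0$. Wullschleger \cite{Wul,Thesis} corrected the definition of weak OT to allow for information about the errors, and gave protocols for several regions with $\ep>0$. They do not meet the bound, and the gap was left open \cite[Ch.~6]{Thesis}. We know of no later improvement on either side.

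We work with Wullschleger's definition and with passive adversaries. We show that the bound is also tight when $p=0$ or $q=0$. On the other hand, every point of the plane $p+q+2\ep=1$ with $p,q,\ep>0$ has a whole neighborhood in which amplification is impossible. Further, we enlarge the region where amplification is possible. Near the line $p+q=1$ the tolerable error rises from order $(1-p-q)^4$ to order $(1-p-q)^2$. For $p=q$ the latter order is optimal among linear protocols. We do not determine the exact boundary for general protocols when $pq\ep>0$.

Section \ref{sec:review} recalls the binning technique in the form that we need. Section \ref{sec:inner} formulates the problem and proves the inner bound. Section \ref{sec:outer} contains the impossibility results.

\textbf{Notation}: Random variables have finite alphabets, logarithms are to base 2, and $[k:n]=\{k,\dots,n\}$. Vectors and matrices are binary. The advantage in guessing a bit $B$ from $W$ is
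\[\adv(B|W)=\sum_w|P(B=0,W=w)-P(B=1,W=w)|.\]
It cannot increase when $W$ is processed. A \emph{$p$-leak} is an erasure channel that reveals its input with probability $p$. Throughout, $\ep\le1/2$ and $\sigma=1-2\ep$.

\section{Review of Random Binning}\label{sec:review}
Let $B^n$ be uniform bits, which an eavesdropper observes as $Z^n$ through $p$-leaks. On the source coding side of OSRB one gives $B^n$ two random bin indices, a public one and a secret one. If their total rate is below $H(B|Z)=1-p$, they are nearly uniform and independent of $Z^n$. One then fixes the public index and reverses the order of generation: the secret is drawn first, and $B^n$ is drawn from its bin. The channel to $Z^n$ is unaffected, so the result is a wiretap code \cite[Sec.~II]{SCS}.

For linear binning the reversal is exact. Take an invertible matrix $G$ and put $L=GB^n$. The coordinates of $L$ outside a set $\mk$ form the public index, which we fix to zero, and one coordinate in $\mk$ is the secret. We need the exponent of the leakage, and not only the fact that it vanishes.

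\begin{lemma}\label{lem:osrb}
Let $G$ be a uniform invertible $n\times n$ matrix and let $k\in\mk\subseteq[1:n]$. Let $L$ be independent of $G$ and uniform over the vectors supported in $\mk$. Let $Z^n$ be the output of independent $p$-leaks with input $G^{-1}L$. Then for $0<\rho\le1$,
\[\adv(L_k|Z^n,G)\le 2^{-\rho|\mk|}(1-p+2^\rho p)^n.\]
\end{lemma}
\begin{IEEEproof}
Fix the set $\mj$ of revealed positions. The revealed bits are linear forms in $L$, so $L_k$ is independent of them unless it is one of their linear combinations. That requires a vector $w\ne0$, supported in $\mj$, such that $w\tr G^{-1}$ agrees on $\mk$ with the $k$-th unit vector. For fixed $w\neq 0$ the vector $w\tr G^{-1}$ is uniform over the nonzero vectors. So such a $w$ exists with probability at most
\[(2^{|\mj|}-1)\frac{2^{n-|\mk|}}{2^n-1}\le2^{|\mj|-|\mk|}.\]
Now use $\min\{1,x\}\le x^\rho$ and average over $\mj$.
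\end{IEEEproof}

In our problem both parties bin, and the two binnings are tied together. If $L=GB^n$ and $K=(G^{-1})\tr A^n$, then $\bigoplus_iA_iB_i=\bigoplus_iK_iL_i$. Each binning alone is uniformly random, and together they preserve the inner product. Dual codes were used in this way to obtain OT from leaky but \emph{error-free} instances in \cite{IMSW,GIMS}.

With errors such a step looks useless, because the errors add up and the output is almost a fair coin. However, the output keeps a correlation $\sigma^n$ with the correct value. We will see that it is enough for the leakage to decay faster than this.

\section{Amplification Of Weak Oblivious Transfer}\label{sec:inner}
\subsection{The model and the known bounds}
A \emph{source} is a pmf of $(X,Y,U,V)$. Alice receives two bits $X=(A,S)$ and Bob receives two bits $Y=(B,T)$. A curious Alice sees $U$, which includes $X$, and a curious Bob sees $V$, which includes $Y$. Alice's two OT bits are $S$ and $S\oplus A$, Bob's choice is $B$, and his output is $T$. Thus the error indicator is
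\[E=S\oplus T\oplus AB.\]
We speak of a \emph{$(p,q,\ep)$-source} if
\[\adv(B|U,E)\le p,\quad \adv(A|V,E)\le q,\quad P(E=1)\le\ep.\]
Given $V$ and $E$, guessing $A$ is the same as guessing the bit that Bob did not choose. So this is the semi-honest weak OT of \cite{Wul,Thesis}.

A \emph{protocol} uses $n$ i.i.d.\ copies of a source. Alice acts on $X^n$ and private randomness $\omega_1$, and Bob acts on $Y^n$ and $\omega_2$. They talk over a noiseless channel for any number of rounds, producing a transcript $F$. They output $X^*=(A^*,S^*)$ and $Y^*=(B^*,T^*)$. Together with the views
\[U^*=(U^n,\omega_1,F),\qquad V^*=(V^n,\omega_2,F),\]
these form a new source, with error indicator $E^*$.

We write $(p,q,\ep)\to(p',q',\ep')$ if one protocol turns every $(p,q,\ep)$-source into a $(p',q',\ep')$-source. This relation is transitive. The triple $(p,q,\ep)$ is \emph{amplifiable} if $(p,q,\ep)\to(\eta,\eta,\eta)$ for every $\eta>0$.

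\begin{theorem}[\cite{DKS,Wul}]\label{thm:known}
A triple is not amplifiable if $p+q+2\ep\ge1$. It is amplifiable under each of the following conditions, in which $p$ and $q$ may be exchanged:
\begin{align*}
&\ep=0\text{ and }p+q<1;\qquad p=0\text{ and }\sqrt q+2\ep<1;\\
&p+q+2\ep\le0.24;\qquad 7\sqrt{p+q}+2\ep<1;\\
&p+22q+44\ep<1.
\end{align*}
\end{theorem}
\begin{remark}
Near the line $p+q=1$, the protocols of \cite{Thesis} tolerate an error of order $(1-p-q)^4$. We quote these results only for comparison; our proofs do not use them.
\end{remark}

\subsection{Amplification in the presence of errors}
For $\ep<1/2$ define
\[\phi_\ep(p)=\inf_{0<\rho\le1}\ \frac1\rho\log\frac{1-p+2^\rho p}{1-2\ep}.\]

\begin{theorem}\label{thm:inner}
Let $\ep<1/2$. The triple $(p,q,\ep)$ is amplifiable if
\begin{equation}\label{eq:inner}
\phi_\ep(p)+\phi_\ep(q)<1.
\end{equation}
It is also amplifiable under each of the following conditions:
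\begin{enumerate}
\item[(a)] $(1+p)(1+q)<2(1-2\ep)^2$;
\item[(b)] $p+q+\sqrt{7\ep}<1$;
\item[(c)] $6(p+q)+2\ep<1$;
\item[(d)] $p+12q+24\ep<1$ or $q+12p+24\ep<1$;
\item[(e)] $pq\ep=0$ and $p+q+2\ep<1$.
\end{enumerate}
\end{theorem}

\emph{Discussion.} Every region of Thm.~\ref{thm:known} lies in one of these. The first two lie in (e), the third in (a), the fourth in (c) and the last in (d).

For $\ep=0$ we have $\phi_0(p)=p$, so \eqref{eq:inner} becomes the condition $p+q<1$ of \cite{DKS}. Next consider $p=q\in[1/3,1/2)$. The choice $2^\rho=(1-p)/p$ shows that \eqref{eq:inner} holds when
\begin{equation}\label{eq:sym}
2\sqrt{p(1-p)}<1-2\ep.
\end{equation}
As $p\to1/2$, this tolerates an error of about $(1-2p)^2/4$.

All our protocols begin with the same move, which is Beaver's \cite{Beaver}. Alice and Bob choose vectors $\bA^n$ and $\bB^n$, independently of the source. They announce $D_i=\bA_i\oplus A_i$ and $D_i'=\bB_i\oplus B_i$, and compute $\bS_i=S_i\oplus\bA_iD_i'$ and $\bT_i=T_i\oplus D_iB_i$. Expanding these gives
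\begin{equation}\label{eq:load}
\bS_i\oplus\bT_i=\bA_i\bB_i\oplus E_i .
\end{equation}
We say that the parties \emph{load} $\bA^n$ and $\bB^n$.

\begin{lemma}\label{lem:load}
After loading, Alice's view together with $E^n$ can be generated from her own randomness and from independent $p$-leaks of $\bB_1,\dots,\bB_n$. The same holds for Bob with $q$-leaks of $\bA_1,\dots,\bA_n$.
\end{lemma}
\begin{IEEEproof}
The triples $(U_i,E_i,D_i')$ are the outputs of a memoryless channel with inputs $\bB_i$. Its two output pmf's $W_0,W_1$ are at total variation distance $d=\adv(B|U,E)\le p$. Separating their common part $\min\{W_0,W_1\}$, we can write $W_b=(1-d)W+dW_b'$ for some pmf's $W,W_0',W_1'$. So the channel is a degraded $p$-leak. Alice's own messages are functions of $U^n$ and her randomness. Bob's case is symmetric.
\end{IEEEproof}

We use three steps. The first is the binning of Section \ref{sec:review}. The second is from \cite{DKS}. The third is Maurer's advantage distillation \cite{Maurer}, applied to the error bits. Holenstein \cite{Hol} combined steps like the last two to obtain a tight bound for weak key agreement, and case (e) for $pq=0$ is its analogue for OT.

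\begin{lemma}\label{lem:steps}
Let $\ep_n=(1-\sigma^n)/2$, which is at most $n\ep$. For $k\in[1:n]$, $\rho,\tau\in(0,1]$ and $\xi>0$, the following hold.
\begin{enumerate}
\item \emph{Binning:} $(p,q,\ep)\to(p_n,q_n,\ep_n)$, where
\begin{align*}
p_n&=2^{-\rho k}(1-p+2^\rho p)^n,\\
q_n&=2^{-\tau(n-k+1)}(1-q+2^\tau q)^n.
\end{align*}
\item \emph{Parity:} $(p,q,\ep)\to(np,q^n,\ep_n)$, and also $(p,q,\ep)\to(p^n,nq,\ep_n)$.
\item \emph{Repetition:}
\[(p,q,\ep)\to\Big(\frac{np}{1-\ep}+\xi,\ \frac{nq}{1-\ep}+\xi,\ \frac{\ep^n}{(1-\ep)^n}\Big).\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Alice announces a uniform invertible matrix $G$. She draws $K$ uniformly among the vectors supported in $[k:n]$, and Bob draws $L$ uniformly among those supported in $[1:k]$. They load $\bA^n=G\tr K$ and $\bB^n=G^{-1}L$, and output
\[A^*=K_k,\quad B^*=L_k,\quad S^*=\bigoplus_i\bS_i,\quad T^*=\bigoplus_i\bT_i.\]
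The two supports meet only in $k$, so $\bigoplus_i\bA_i\bB_i=K\tr L=A^*B^*$. By \eqref{eq:load}, $E^*=\bigoplus_iE_i$, and hence $P(E^*=1)\le\ep_n$. Since $E^*$ is a function of $E^n$, Lemma \ref{lem:load} (for each value of $G$) and Lemma \ref{lem:osrb} give the bound $p_n$. The matrix $(G\tr)^{-1}$ is also uniform, which gives $q_n$ in the same way.

2) Bob loads $n$ copies of a uniform bit $B^*$. Alice loads a uniform vector and outputs its parity as $A^*$. The bits $S^*,T^*$ are as before, and again $E^*=\bigoplus_iE_i$. In Lemma \ref{lem:load}, $B^*$ stays uniform unless some position is revealed, and $A^*$ stays uniform unless all positions are revealed. For the second claim exchange the roles.

3) In one trial the parties load $n$ copies of uniform bits $A^*$ and $B^*$. They announce $\bS_i\oplus\bS_1$ and $\bT_i\oplus\bT_1$ for all $i$. By \eqref{eq:load} these differ by $E_i\oplus E_1$, so given $E^n$ they tell neither party anything new. The parties accept if $E_1=\dots=E_n$, and then set $S^*=\bS_1$ and $T^*=\bT_1$.

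Let $\pi_e=P(E=e)$. Given acceptance, $E^*=e$ has probability
\[\frac{\pi_e^n}{\pi_0^n+\pi_1^n}\le\Big(\frac{\pi_e}{\pi_0}\Big)^n\le\frac{\pi_e}{\pi_0}.\]
The first inequality gives the error bound. Let $d_e$ be $\adv(B|U)$ for the source conditioned on $E=e$, so that $\pi_0d_0+\pi_1d_1\le p$. Given acceptance and $E^*=e$, the copies are i.i.d.\ from this conditioned source, and Alice's advantage is at most $nd_e$ by Lemma \ref{lem:load}. On average it is at most $np/\pi_0\le np/(1-\ep)$. Bob's case is the same.

The parties run independent trials and use the first accepted one. Each trial is accepted with probability at least $2^{-n}$. After a fixed number of trials they give up and output zeros; this number is chosen so that they give up with probability at most $\xi$.
\end{IEEEproof}

Take $n=\lceil2/\sigma\rceil$ in the repetition step. Since $1-\ep=(1+\sigma)/2$, we have $n/(1-\ep)\le4/\sigma$ and $\ep/(1-\ep)\le e^{-2\sigma}$. Thus
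\begin{equation}\label{eq:rep}
(p,q,\ep)\to(4p/\sigma+\xi,\ 4q/\sigma+\xi,\ e^{-4}).
\end{equation}

\begin{lemma}\label{lem:small}
If $\sigma>0$ and $p,q\le\sigma/200$, then $(p,q,\ep)$ is amplifiable.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:rep} we reach $(\eta,\eta,\eta)$ with $\eta=1/40$. For $0<\eta\le1/40$, the two parity steps and the repetition step, each with $n=2$, give
\begin{align*}
(\eta,\eta,\eta)&\to(2\eta,\eta^2,2\eta)\to(4\eta^2,2\eta^2,4\eta)\\
&\to(20\eta^2,20\eta^2,20\eta^2).
\end{align*}
As $20\eta^2\le\eta/2$, iterating drives $\eta$ to zero.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Thm.~\ref{thm:inner}]
Apply the binning step with $k=\lceil nR\rceil$ for a rate $R\in(0,1)$. The output has $1-2\ep_n=\sigma^n$. By Lemma \ref{lem:small} it suffices that $p_n/\sigma^n$ and $q_n/\sigma^n$ tend to zero. This holds under two constraints.
\begin{enumerate}
\item \emph{Secrecy of Bob's bin index:}
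\[R>\frac1\rho\log\frac{1-p+2^\rho p}{\sigma}.\]
\item \emph{Secrecy of Alice's bin index:}
\[1-R>\frac1\tau\log\frac{1-q+2^\tau q}{\sigma}.\]
\end{enumerate}
Both right-hand sides are non-negative. Eliminating $R$ gives \eqref{eq:inner}.

(a) Take $\rho=\tau=1$.

(b) Put $g=1-p-q$, so that $g>0$ and $2\ep<2g^2/7$. If $g\ge1/3$, then
\[\sqrt{(1+p)(1+q)}\le\frac{3-g}2<\sqrt2\Big(1-\frac{2g^2}7\Big)<\sqrt2\,\sigma,\]
and (a) applies. The middle inequality holds at $g=1/3$ and at $g=1$, and hence between them by concavity. If $g<1/3$, take $\rho=\tau=2g/\ln2<1$. Hoeffding's bound $\ln(1-p+pe^x)\le px+x^2/8$, with $x=2g$, gives
\[\phi_\ep(p)+\phi_\ep(q)\le1-\frac g2+\frac1g\ln\frac1\sigma.\]
This is below 1, because $\sigma>61/63$ and so $\ln(1/\sigma)\le2\ep/\sigma<g^2/2$.

(c) By \eqref{eq:rep} we reach $(p',q',e^{-4})$ with $p'+q'<2/3$. Since $4/3<\sqrt2(1-2e^{-4})$, case (a) applies.

(d) Assume the first condition, and take $n=\lceil1/(1-p)\rceil\le2/(1-p)$. The parity step gives $(p',q',\ep')$ with $p'\le1/e$ and $q'+2\ep'<1/6$. Then
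\[\frac{2(1-2\ep')^2}{1+q'}\ge2(1-q'-2\ep')^2>\frac{25}{18}>1+p',\]
and (a) applies. The second condition is symmetric.

(e) The case $\ep=0$ is contained in (b). If $p=0$, then $q<\sigma$. The parity step gives $(0,q^n,\ep_n)$ with $q^n/\sigma^n\to0$, so Lemma \ref{lem:small} applies. The case $q=0$ is symmetric.
\end{IEEEproof}

\section{Weak Oblivious Transfer That Cannot Be Amplified}\label{sec:outer}
\subsection{General protocols}
By case (e), the bound of \cite{DKS} is tight along all three edges of the triangle $p+q+2\ep=1$. Is it also tight inside the triangle? It is not, at any point.

\begin{theorem}\label{thm:outer}
Suppose that
\begin{equation}\label{eq:outer}
p+q+2\ep+7\min\Big\{\frac p{563},\frac q{563},\frac\ep{99}\Big\}\ge1.
\end{equation}
Then there is a $(p,q,\ep)$-source from which no protocol produces a $(\frac1{16},\frac1{16},\frac1{16})$-source, whatever the number of copies and rounds.
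\end{theorem}

For example, \eqref{eq:outer} holds for $p=q=563/1331$ and $\ep=99/1331$, where $p+q+2\ep=1324/1331$. If $p+q+2\ep=1$ and $pq\ep>0$, then \eqref{eq:outer} holds in a neighborhood of $(p,q,\ep)$. Together with Thm.~\ref{thm:inner}(e), this gives the following.

\begin{corollary}
A triple with $p+q+2\ep=1$ is a limit of amplifiable triples if and only if $pq\ep=0$.
\end{corollary}

\begin{remark}
The proof in \cite{DKS} simulates a weak OT by noiseless discussion alone. No such simulation can give Thm.~\ref{thm:outer}. Indeed, $X$ and $Y$ are independent given the transcript. Fix a transcript, let $\pi_b=P(B=b)$, and let $u_b=|\E(-1)^{S\oplus bA}|$. Then
\[\E(-1)^E\le\pi_0u_0+\pi_1u_1\le|\pi_0-\pi_1|+(\pi_0u_1+\pi_1u_0).\]
The two terms on the right are at most Alice's and Bob's advantages. Averaging gives $p+q+2\ep\ge1$.
\end{remark}

We replace simulation by the less noisy order of K\"orner and Marton \cite{KM}. For key agreement this device is due to Gohari, G\"unl\"u and Kramer \cite{GGK}, and Pauwels, Gisin and Renner \cite{PGR} recently used it to exhibit bound information. Here one variable has to be dominated by both curious parties.

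Call a source \emph{separated} if there is a rv $Q$, jointly distributed with it, such that $X-Q-Y$ is a Markov chain and
\begin{align}
H(W|X,Q,W')&\ge H(W|U,W'),\label{eq:lnA}\\
H(W|Y,Q,W')&\ge H(W|V,W')\label{eq:lnB}
\end{align}
whenever $(W,W')-(X,Y)-(U,V,Q)$ is a Markov chain.

\begin{lemma}\label{lem:sep}
No protocol turns a separated source into an $(\eta,\eta,\eta)$-source with $\eta\le1/16$.
\end{lemma}
\begin{IEEEproof}
Suppose that one does, and attach a variable $Q_i$ to the $i$-th copy. Take $W=B^*$ and $W'=(X^n,\omega_1,F,Q^{i-1},U_{i+1}^n)$. These are functions of $(X_i,Y_i)$ and of variables independent of the $i$-th copy. So \eqref{eq:lnA} allows us to replace $U_i$ by $Q_i$. Doing this for $i=1,\dots,n$ gives
\begin{align*}
H(B^*|Q^n,F)&\ge H(B^*|X^n,\omega_1,F,Q^n)\\
&\ge H(B^*|U^*)\ge1-\eta.
\end{align*}
The last step holds because a bit with probabilities $(1\pm t)/2$ has entropy at least $1-|t|$. Similarly $H(A^*|Q^n,F)\ge1-\eta$. Put
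\[u=\big|\E[(-1)^{A^*}|Q^n,F]\big|,\quad v=\big|\E[(-1)^{B^*}|Q^n,F]\big|.\]
By Pinsker's and Jensen's inequalities, $\E u$ and $\E v$ are at most $\sqrt{2\eta}$.

The pairs $(X^n,\omega_1)$ and $(Y^n,\omega_2)$ are independent given $Q^n$. The event $F=f$ is a product set in these pairs. Hence $X^*$ and $Y^*$ are independent given $(Q^n,F)$. Under this conditioning we may write $S^*=s(A^*)$ and $T^*=t(B^*)$, where $s,t$ are random functions and $s,t,A^*,B^*$ are independ-ent. The four equations $s(a)\oplus t(b)=ab$ cannot all hold, since they sum to $0=1$. Therefore
\[P(E^*=1|Q^n,F)\ge\frac{(1-u)(1-v)}4\ge\frac{1-u-v}4.\]
Averaging gives $4\eta+2\sqrt{2\eta}\ge1$, which is false for $\eta\le1/16$.
\end{IEEEproof}

We need the strong data processing inequality for the binary symmetric channel \cite{AG} (see also \cite{PGR}). If $B$ is a bit and $N\sim\mathrm{Bern}(\delta)$ is independent of $(W,B)$, then
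\begin{equation}\label{eq:sdpi}
I(W;B\oplus N)\le(1-2\delta)^2\,I(W;B).
\end{equation}

\begin{IEEEproof}[Proof of Thm.~\ref{thm:outer}]
\emph{The source.} Let $\delta=3/11$ and
\[\kappa=\frac{(1-2\delta)^2+\delta}{1+\delta}=\frac{29}{77}.\]
Let $A,B,S$ be uniform bits and let $N_1,N_2\sim\mathrm{Bern}(\delta)$, all five independent. Put $E=N_1N_2$ and $T=S\oplus AB\oplus E$. The view $U$ contains $X$ and $E$. In addition it contains $B$ if $E=1$, and a $\kappa$-leak of $B$ if $E=0$. The view $V$ is defined in the same way from $Y$, $E$ and $A$.

The bit $B$ is uniform given $(X,E)$, and $A$ is uniform given $(Y,E)$. So both advantages equal
\[\delta^2+(1-\delta^2)\kappa=563/1331,\]
and the error probability is $\delta^2=99/1331$.

\emph{The source is separated.} Think of each party announcing a noisy copy of its secret bit, with an error occurring only if both copies are wrong. Formally, let $Q=(\alpha,\beta,\gamma)$ with
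\[\alpha=A\oplus N_1,\quad\beta=B\oplus N_2,\quad\gamma=S\oplus N_1\beta.\]
For each value of $(N_1,N_2)$ the map $(A,B,S)\mapsto Q$ is a bijection. Hence $Q,N_1,N_2$ are independent. Substitution gives
\[X=(\alpha\oplus N_1,\ \gamma\oplus N_1\beta),\quad B=\beta\oplus N_2,\quad T=\gamma\oplus\alpha B.\]
So $X$ is a function of $(Q,N_1)$ and $Y$ is a function of $(Q,N_2)$. This proves $X-Q-Y$.

Now let $(W,W')$ be as in \eqref{eq:lnA}, and put $I_e=I(W;B|X,W',E=e)$. The pmf of $(N_1,N_2)$ given $(X,Y)$ depends only on $E$. Therefore, given $E$, the pair $(N_1,N_2)$ is independent of $(W,W',X,B)$. We bound $I(W;N_1,\beta|X,W',E=e)$ in the two cases.
\begin{itemize}
\item If $e=1$, then $N_1=1$ and $\beta=B\oplus1$. The information equals $I_1$.
\item If $e=0$, then with probability $\delta/(1+\delta)$ we have $N_1=1$ and $\beta=B$. With probability $1/(1+\delta)$ we have $N_1=0$, and then $N_2\sim\mathrm{Bern}(\delta)$. By \eqref{eq:sdpi}, applied for each value of $(X,W')$, the information is at most $\kappa I_0$.
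\end{itemize}
Since $Q$ is a function of $(X,N_1,\beta)$,
\begin{align*}
H(W|X,Q,W')&\ge H(W|X,E,N_1,\beta,W')\\
&\ge H(W|X,E,W')-\delta^2I_1-(1-\delta^2)\kappa I_0\\
&=H(W|U,W').
\end{align*}
This is \eqref{eq:lnA}. Since $Q$ is also a function of $(Y,N_2,\alpha)$, the symmetric argument gives \eqref{eq:lnB}.

\emph{Mixing.} Three further sources are separated, with equality in \eqref{eq:lnA} and \eqref{eq:lnB}. In each of them $A,B,S$ are uniform and independent.
\begin{itemize}
\item $E=0$, $U=(X,Y)$ and $V=Q=Y$ give a $(1,0,0)$-source.
\item $E=0$, $V=(X,Y)$ and $U=Q=X$ give a $(0,1,0)$-source.
\item An independent uniform $T$, with $U=X$, $V=Y$ and constant $Q$, gives a $(0,0,\frac12)$-source.
\end{itemize}
Choose one of the four sources at random, and include its index in $U$, $V$ and $Q$. The three parameters are then averaged. The mixture is separated, because the Markov chain for $(W,W')$ persists after conditioning on the index.

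Let $\mu$ be the minimum in \eqref{eq:outer}. If $1331\mu\ge1$, the first source alone is a $(p,q,\ep)$-source. Otherwise give it weight $1331\mu$. Give the other three weights of at most $p-563\mu$, $q-563\mu$ and $2(\ep-99\mu)$ respectively. These numbers are non-negative, and by \eqref{eq:outer} their sum is
\[p+q+2\ep-1324\mu\ge1-1331\mu.\]
So the four weights can be chosen to add up to one. We obtain a separated $(p,q,\ep)$-source, and Lemma \ref{lem:sep} completes the proof.
\end{IEEEproof}

\subsection{Linear protocols}
Let $p=q$ and $g=1-2p$. For small $g$, \eqref{eq:sym} tolerates an error of about $g^2/4$, while \eqref{eq:outer} rules out $\ep\ge99g/205$. We now show that the quadratic order is the right one for protocols built from linear codes.

A \emph{linear scheme} consists of linear codes $\mc_1,\mc_2$ of length $n$ and nonzero linear forms $\lambda_1,\lambda_2$ on them. For $j\in\{0,1\}$ let $\mh_j$ be the set of vectors $h$ such that
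\[\bigoplus_ih_ia_ib_i=j\,\lambda_1(a)\lambda_2(b)\qquad\forall a\in\mc_1,\ b\in\mc_2.\]
We require that $\mh_1$ contain some vector $h^*$. Then $\mh_0$ is a linear space, and $\mh_1=h^*\oplus\mh_0$ is disjoint from it.

The parties load uniform codewords and output $A^*=\lambda_1(\bA^n)$, $B^*=\lambda_2(\bB^n)$, $S^*=h^*\cdot\bS^n$ and $T^*=h^*\cdot\bT^n$. By exchanging $h\cdot\bS^n$ and $h\cdot\bT^n$ for $h\in\mh_0$, they may learn any part of the \emph{syndrome} $(h\cdot E^n)_{h\in\mh_0}$. Depending on it they may flip $T^*$ or reject the run. Let $p^*,q^*,\ep^*$ be the advantages and the error probability of the output, given acceptance.

\begin{theorem}\label{thm:linear}
Let $p,\ep<1/2$ and $(1-2p)^2\le\ep/(1-\ep)$. There is a $(p,p,\ep)$-source on which every linear scheme has $p^*+q^*+2\ep^*\ge1/2$.
\end{theorem}
\begin{remark}
Each step of Lemma \ref{lem:steps} is a linear scheme once $G$ is fixed and rejected trials are discarded. Composing steps amounts to concatenating the codes. So for such protocols, with $p=q\to1/2$, the bound \eqref{eq:sym} on $\ep$ is optimal within a factor $4+o(1)$.
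\end{remark}
\begin{IEEEproof}
Let $A,B,S$ be uniform and $E\sim\mathrm{Bern}(\ep)$, all independent. Let $U$ be $X$ with a $p$-leak of $B$, and let $V$ be $Y$ with a $p$-leak of $A$. Put $\theta=\ep/(1-\ep)$.

Call $\mj\subseteq[1:n]$ \emph{bad} if no vector of $\mh_1$ vanishes on $\mj$. Supersets of bad sets are bad. We first show that a set containing each position independently with probability $\theta$ is bad with probability at most $2\ep^*$.

Generate $E^n$ by putting uniform bits on an i.i.d.\ set $\mj$ of density $2\ep$, and zeros elsewhere. Adding one position to $\mj$ reduces the probability of any given syndrome by a factor of at most 2. So, given the syndrome and the rest of $\mj$, the odds of $i\in\mj$ are at least $\ep/(1-2\ep)$, and its probability is at least $\theta$. Revealing the positions one by one, we see that given any syndrome $\mj$ can be coupled to contain an i.i.d.\ set of density $\theta$. If $\mj$ is bad, the restriction of $h^*$ to $\mj$ is not the restriction of any vector of $\mh_0$. Then $h^*\cdot E^n$ is uniform given $\mj$ and the syndrome, and the output is wrong with probability $1/2$. The claim follows.

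Next let $M$ be a uniform bit and let $C$ be uniform on $\mh_M$. If $\mj$ is not bad, the restriction of $C$ to $\mj$ is independent of $M$. Hence $\theta$-leaks of $C$ carry at most $2\ep^*$ bits about $M$. Let $N$ be an independent i.i.d.\ $\mathrm{Bern}(p)$ vector. Since $(1-2p)^2\le\theta$, we can use \eqref{eq:sdpi} to replace the leaks by the bits $C_i\oplus N_i$ one at a time, as in Lemma \ref{lem:sep}. This gives $I(M;C\oplus N)\le2\ep^*$.

Now reverse the encoder. Draw a fresh pair $(M',C')$ from the conditional pmf of $(M,C)$ given $C\oplus N$, and put $N'=C\oplus N\oplus C'$. Then $N'$ has the same pmf as $N$. With $m=\E[(-1)^M|C\oplus N]$, Pinsker's inequality gives $\E m^2\le4\ep^*$. Since $N\oplus N'=C\oplus C'$,
\[P(N\oplus N'\in\mh_1)=P(M\ne M')=\frac{1-\E m^2}2\ge\frac12-2\ep^*.\]

On this event, either the positions where $N_i=1$ determine $\lambda_2$ on $\mc_2$, or those where $N_i'=1$ determine $\lambda_1$ on $\mc_1$. Otherwise there would be $b\in\mc_2$ vanishing on the first set and $a\in\mc_1$ vanishing on the second, with $\lambda_1(a)\lambda_2(b)=1$. But then $\bigoplus_i(N_i\oplus N_i')a_ib_i=0$, a contradiction.

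The sets of positions leaked to Alice and to Bob are distributed as the supports of $N$ and $N'$ respectively, and they are independent of acceptance. Hence $p^*+q^*\ge\frac12-2\ep^*$.
\end{IEEEproof}

\end{document}
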